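\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Raise}{\textsc{Raise}}
\newcommand{\Reset}{\textsc{Reset}}
\newcommand{\Place}{\textsc{Place}}

\title{A Simple Deterministic Algorithm for Fully Dynamic Vertex Cover\\ and Fractional Matching in $O(f)$ Amortized Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertex cover and fractional matching in a hyper-graph whose hyper-edges, each of size at most $f$, are inserted and deleted over time. Bhattacharya, Chakrabarty and Henzinger [IPCO 2017], and independently Gupta, Krishnaswamy, Kumar and Panigrahi [STOC 2017], showed that $O(f^3)$-approximate solutions can be maintained deterministically in $O(f^2)$ amortized update time. For graphs, this is a constant approximation in constant time.

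We give a short, self-contained proof of their theorem. In our algorithm a hyper-edge keeps its weight until one of its endpoints evicts it, and is then treated as newly inserted. A single counting argument shows that there are no more evictions than insertions by the adversary. The proof also improves both bounds: the approximation ratio is $O(f\log f)$ and the amortized update time is $O(f)$.
\end{abstract}

\section{Introduction}

Maximum matching and minimum vertex cover are among the most studied problems on dynamic graphs. The graph changes by one edge insertion or deletion at a time, and one wants to keep a good solution while spending little time per change. For exact matching there are polynomial conditional lower bounds~\cite{HKNS}, so most work since that of Onak and Rubinfeld~\cite{OR} has concerned approximation. Building on Baswana, Gupta and Sen~\cite{BGS}, Solomon~\cite{Sol} obtained a $2$-approximation in constant amortized time, using randomization against an oblivious adversary.

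Deterministic algorithms need no assumption on the adversary. Bhattacharya, Henzinger and Italiano~\cite{BHI} maintained a $(2+\epsilon)$-approximate vertex cover and fractional matching deterministically in $O(\epsilon^{-2}\log n)$ amortized time. Bhattacharya, Chakrabarty and Henzinger~\cite{BCH} and Gupta et al.~\cite{GKKP} then removed the dependence on $n$. For hyper-edges of size at most $f$, they achieved ratio $O(f^3)$ in $O(f^2)$ amortized update time.

This paper gives a simpler proof of that theorem, in the stronger form of ratio $O(f\log f)$ and amortized update time $O(f)$ (Theorem~\ref{th:main}). Up to a constant factor, this is the time needed to read a hyper-edge.

The earlier proofs have to control cascades of weight changes. The proof in~\cite{BCH} bounds the costs of upward and downward moves in terms of each other. It needs a class of ``super-clean'' nodes, a case analysis of the last upward jump in each phase, and a separate charge for locating the target level of a jump. The proof in~\cite{GKKP} passes tokens between neighbors, at different rates for the two directions. Later work reaches nearly optimal ratios with more machinery. For graphs, Bhattacharya and Kulkarni~\cite{BK} obtain ratio $2+\epsilon$ in time $O(\epsilon^{-2})$, with a potential function derived from a continuous process. For hyper-graphs, Bhattacharya, Henzinger, Nanongkai and Wu~\cite{BHNW} combine this approach with the global rebuilding of~\cite{BHN19} and obtain ratio $(1+\epsilon)f$ in time $O_\epsilon(f^2)$. Bukov, Solomon and Zhang~\cite{BSZ} reduce the time to $O_\epsilon(f\log f)$, or $O_\epsilon(f\log^* f)$ with randomization. Our bounds are incomparable with those of~\cite{BSZ}, and unlike~\cite{GKKP,BHN19,BHNW,BSZ} we do not treat node costs. We know of no earlier algorithm with update time $O(f)$ and a ratio that depends only on $f$.

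\subsection{Our Techniques}

Following~\cite{OR,BHI}, we assign levels to the nodes, and a hyper-edge at level $i$ has weight $2^{-i}$. In~\cite{BHI,BCH,GKKP} the level of a hyper-edge equals the highest level of its endpoints at all times. We impose this equality only at the moment when the hyper-edge is \emph{placed}. Afterwards its weight stays fixed, even if its endpoints move.

A node has two moves. It can rise by one level, evicting only those incident hyper-edges that are about $\log f$ levels below it. It can also return directly to level $0$, evicting the few hyper-edges that it was responsible for covering. Evicted hyper-edges are placed again by the same rule as new ones.

The analysis compares two numbers. To climb from level $0$ to level $k$, a node must see $\Omega(2^k)$ placements of incident hyper-edges. During the whole climb and the return to level $0$, it evicts only $O(2^k/f)$ hyper-edges. A placement is seen by at most $f$ nodes, so with suitable constants there is at most one eviction for every two placements. Hence at least half of all placements come straight from insertions. We never need to know why a hyper-edge was placed or why a node lost weight, so we never follow a cascade. No potential function, token scheme or rebuilding step is used.

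\paragraph{Remark.} Several ingredients have precedents. Cutting the history of a node into phases of increasing level, and charging a phase to the weight the node must have gained, comes from~\cite{BCH}, whose terminology we also follow. Ownership of an edge by its highest endpoint, and charging the algorithm's own removals to events at higher levels, appear in~\cite{BGS,Sol}. Assadi and Solomon~\cite{AS} remove hyper-edges temporarily and handle their return as insertions. Weights that deviate from the highest-endpoint rule appear in~\cite{BHN17,BHN19,BSZ}. In particular, \cite{BSZ} also uses a gap of $O(\log f)$ levels to save a factor $f$. There the gap makes new hyper-edges lighter than the rule prescribes, whereas here it lets old ones stay heavier. Our contribution is the pair of eviction rules and the count they make possible.

\section{Notations and Preliminaries}

The hyper-graph $\mathcal G=(V,E)$ has a fixed set of $n$ nodes and starts with $E=\emptyset$. An \emph{update} inserts or deletes a hyper-edge, which is a nonempty set of at most $f$ nodes. We may assume $f\ge2$. A \emph{vertex cover} is a set of nodes that meets every hyper-edge. A \emph{fractional matching} is a function $x:E\to\mathbb R_{\ge0}$ with $\sum_{e\ni v}x(e)\le1$ for all $v\in V$. We write $x(F)=\sum_{e\in F}x(e)$, so that the size of $x$ is $x(E)$.

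\begin{theorem}\label{th:main}
There is a deterministic algorithm that maintains an $O(f\log f)$-approximate minimum vertex cover and an $O(f\log f)$-approximate maximum fractional matching in $\mathcal G$, and handles any sequence of $T$ updates in $O(fT)$ total time.
\end{theorem}

This contains the main theorem of~\cite{BCH}, which asserts ratio $O(f^3)$ and total time $O(f^2T)$. The algorithm has one parameter:
\begin{equation}\label{eq:c}
c=4+\lceil\log_2 f\rceil,\qquad\text{so that}\qquad 16f\le 2^c\le 32f .
\end{equation}

Every node $v$ has an integer \emph{level} $\ell(v)\ge0$, initially $0$. Every hyper-edge is either \emph{waiting} or \emph{placed}. A placed hyper-edge $e$ has an \emph{owner} $o(e)\in e$, an integer level $\ell(e)\ge0$, and a weight $w(e)=2^{-\ell(e)}$. These are chosen when $e$ is placed and do not change while it remains placed. To \emph{evict} $e$ is to make it waiting again.

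Let $O_v$ be the set of placed hyper-edges owned by $v$. Let $E_{v,i}$ be the set of placed hyper-edges of level $i$ that contain $v$; it is empty for $i<0$. Define
\[
W_v=\sum_{i\ge0}w(E_{v,i})\qquad\text{and}\qquad U_v=\sum_{i\ge\ell(v)}w(E_{v,i}).
\]
Thus $W_v$ is the total weight at $v$, and $U_v$ is the part of it that lies at or above the level of $v$. The following invariant will hold throughout the execution.

\begin{invariant}\label{inv}
\emph{(a)} If $e$ is placed and $v\in e$, then $\ell(v)-c\le\ell(e)\le\ell(o(e))$.
\emph{(b)} For all $v$ and $i$, we have $|E_{v,i}|\le2^i$.
\end{invariant}

\paragraph{States of a node.} A node needs attention in two situations.

\begin{definition}\label{def:dirty}
A node $v$ is \emph{up-dirty} if $U_v\ge1$. It is \emph{down-dirty} if
\[
\ell(v)>0,\qquad W_v\le 1/2\qquad\text{and}\qquad |O_v|\le2^{\ell(v)-c}.
\]
In either case it is \emph{dirty}.
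\end{definition}

\begin{theorem}\label{th:approx}
Suppose that Invariant~\ref{inv} holds, every hyper-edge is placed, and no node is dirty. Then $C=\{v:\ell(v)>0\}$ is a vertex cover, $x=w/(c+1)$ is a fractional matching, and each is within a factor $34f(c+1)=O(f\log f)$ of optimal.
\end{theorem}

\begin{proof}
If the owner of a hyper-edge $e$ had level $0$, then $\ell(e)=0$ by (a). So $w(e)=1$, and the owner would be up-dirty. Hence $C$ contains every owner and is a vertex cover.

By (a), the weight $W_v-U_v$ comes from the $c$ levels just below $\ell(v)$. By (b), each of them contributes at most $1$. Since $U_v<1$, we get $W_v<c+1$, so $x$ is a fractional matching.

A node $v\in C$ is not down-dirty. So either $W_v>1/2$, or $v$ owns more than $2^{\ell(v)-c}$ hyper-edges, each of weight at least $2^{-\ell(v)}$ by (a). In both cases $1<2W_v+2^cw(O_v)$. A hyper-edge has at most $f$ endpoints and one owner, so summing over $v\in C$ gives
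\[
|C|\le(2f+2^c)\,w(E)\le34f(c+1)\,x(E).
\]
Finally, every fractional matching $x'$ and every vertex cover $C'$ satisfy $x'(E)\le\sum_{v\in C'}\sum_{e\ni v}x'(e)\le|C'|$. Both approximation bounds follow.
\end{proof}

\paragraph{Data Structures.} We work on a word RAM, and a deletion is specified by a pointer to the hyper-edge. Let $m\le n^f$ bound the number of hyper-edges present at any time. Only up-dirty nodes will rise, one level at a time, and an up-dirty node of level $j$ lies in at least $2^j$ hyper-edges. So no level exceeds $L=1+\lfloor\log_2m\rfloor$, and after scaling by $2^L$ all weights and their sums are integers of $O(\log m)$ bits.

A node $v$ stores $\ell(v)$, $W_v$ and $U_v$. It also stores $O_v$ and $E_{v,0},\dots,E_{v,L}$ as doubly linked lists, together with their sizes.\footnote{As in~\cite{BCH}, the empty lists are part of the initial state. The $O(nL)$ time to create them can be avoided by the standard lazy initialization of arrays.} Further doubly linked lists hold the waiting hyper-edges, the up-dirty nodes, the down-dirty nodes and the cover $C$. Each node and hyper-edge keeps pointers to its positions in these lists. We also store $|C|$ and the total weight, so the sizes of both solutions can be reported in constant time.

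\begin{lemma}\label{lm:time}
The data structures can be updated in $O(f)$ time when a hyper-edge is inserted, deleted, placed or evicted, and in $O(1)$ time when the level of a node is increased by one or set to $0$.
\end{lemma}

\begin{proof}
A change to a hyper-edge affects $O(1)$ lists and numbers at each endpoint, and Definition~\ref{def:dirty} can be rechecked in $O(1)$ time per endpoint. A change of $\ell(v)$ alters no weight. It affects only $U_v$, whether $v$ is dirty, and whether $v\in C$. When $\ell(v)$ goes from $j$ to $j+1$ we subtract $2^{-j}|E_{v,j}|$ from $U_v$. When it goes to $0$ we set $U_v\leftarrow W_v$.
\end{proof}

\section{The algorithm: Handling an update}

\paragraph{Insertion of a hyper-edge $e$.} Mark $e$ as waiting and run the loop in Figure~\ref{fig:loop}.

\paragraph{Deletion of a hyper-edge $e$.} Remove $e$ from the data structures and run the same loop.

\begin{figure}[ht]
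\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{tabbing}
\quad\=\qquad\=\hspace{2.1cm}\=\kill
\textbf{While} some node is dirty or some hyper-edge is waiting:\\[3pt]
\>\textbf{If} there is an up-dirty node $v$:\\
\>\>$\Raise(v)$:\>evict all of $E_{v,\,\ell(v)-c}$, then set $\ell(v)\leftarrow\ell(v)+1$.\\[3pt]
\>\textbf{Else if} there is a down-dirty node $v$:\\
\>\>$\Reset(v)$:\>evict all of $O_v$, then set $\ell(v)\leftarrow0$.\\[3pt]
\>\textbf{Else} take any waiting hyper-edge $e$:\\
\>\>$\Place(e)$:\>let $o(e)$ be an endpoint of highest level, and set $\ell(e)\leftarrow\ell(o(e))$.
\end{tabbing}
\end{minipage}}
\caption{The loop that follows every update. Ties are broken arbitrarily.}\label{fig:loop}
\end{figure}

\begin{claim}\label{cl:inv}
Invariant~\ref{inv} holds at all times.
\end{claim}

\begin{proof}
Part (a) holds for a hyper-edge when it is placed. A call $\Raise(v)$ can violate only the lower bound, and only for the hyper-edges in $E_{v,\ell(v)-c}$. A call $\Reset(v)$ can violate only the upper bound, and only for the hyper-edges in $O_v$. In both cases these hyper-edges are evicted first.

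For (b), the set $E_{v,i}$ grows only when a hyper-edge containing $v$ is placed at level $i$. Just before that, $\ell(v)\le i$ and $v$ is not up-dirty, so $2^{-i}|E_{v,i}|\le U_v<1$. Since $2^i$ is an integer, $|E_{v,i}|\le2^i$ after the placement.
\end{proof}

So Theorem~\ref{th:approx} applies whenever the loop stops. It remains to show that the loop stops and to bound its cost.

\section{Analysis of the algorithm}

Fix a sequence of $T$ updates and any finite initial part of the execution, ending between two iterations of the loop or between two updates.

\paragraph{Relevant counters.} In this part of the execution, let $P$ be the number of placements, $R$ the number of evictions, and $N$ the number of calls to \Raise{} and \Reset. A hyper-edge is counted each time it is placed or evicted. The following lemma is proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lm:count}
We have $R\le P/2$ and $N\le4fP$.
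\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A hyper-edge starts waiting only when it is inserted or evicted. Hence $P\le T+R\le T+P/2$, which gives
\[
P\le2T,\qquad R\le T,\qquad N\le8fT.
\]
The number of iterations is $P+N$. It is bounded independently of the initial part we chose, so the loop always stops. By Lemma~\ref{lm:time}, the total time is $O(f(T+P+R)+N)=O(fT)$. Claim~\ref{cl:inv} and Theorem~\ref{th:approx} give the approximation ratio after every update.
\end{proof}

\subsection{Phases}

For each node $v$, cut the execution immediately after every call $\Reset(v)$. The resulting intervals are the \emph{phases} of $v$; the last one need not end with a reset. A phase begins with $\ell(v)=0$ and $W_v\le1/2$, because either the hyper-graph is still empty or $v$ has just been reset. If the phase contains $k$ calls $\Raise(v)$, they are made from levels $0,1,\dots,k-1$, and the closing reset, if any, is made from level $k$. A phase with $k=0$ contains no reset, since a node of level $0$ is never down-dirty.

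\subsection{Proof of Lemma~\ref{lm:count}}\label{sec:proof}

Consider a phase of $v$ with $k\ge1$ calls $\Raise(v)$. Let $p$ be the number of placements, during this phase, of hyper-edges that contain $v$.

Just before the last of these calls, $\ell(v)=k-1$ and $U_v\ge1$. Hyper-edges that have remained placed since the phase began still have the weights they had then, so they contribute at most $1/2$ to $U_v$. Every other hyper-edge counted in $U_v$ was placed during the phase and has weight at most $2^{-(k-1)}$. Therefore
\begin{equation}\label{eq:p}
p\ge2^{k-2}.
\end{equation}

By Invariant~\ref{inv}(b), the call $\Raise(v)$ from level $j$ evicts at most $2^{j-c}$ hyper-edges. By Definition~\ref{def:dirty}, the closing reset evicts at most $2^{k-c}$. Using \eqref{eq:p} and \eqref{eq:c}, the number of evictions made by $v$ in the phase is at most
\[
\sum_{j=0}^{k}2^{j-c}\;<\;2^{k+1-c}\;\le\;\frac{8p}{2^c}\;\le\;\frac{p}{2f}.
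\]
The number of calls $\Raise(v)$ and $\Reset(v)$ in the phase is at most $k+1\le2^k\le4p$.

Now sum over all such phases of all nodes. A placement is counted in at most one phase of each endpoint, so the numbers $p$ add up to at most $fP$. This gives $R\le P/2$ and $N\le4fP$. \qed

\end{document}
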